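\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, enumerate, hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\begin{document}

\title{Division Algebras With Prescribed Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\textit{What can the genus of a division algebra be?} It is known to be finite over a finitely generated field, and it can be infinite over a larger field. In this paper we determine all of the possibilities. In each degree the genus obeys three elementary constraints, and we show that there are no others.

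Our division algebras are finite dimensional. We identify a division algebra $D$ with center $k$ with its class in the Brauer group $\Br(k)$, written additively. Following \cite{Me}, let $\Max(D)$ be the set of $k$-isomorphism classes of maximal subfields of $D$, and call $D$ and $D'$ \textbf{weakly isomorphic} if $\Max(D)=\Max(D')$. The \textbf{genus} of $D$ is
$$\Gen(D)=\{D'\in \Br(k)\ |\ \Max(D')=\Max(D)\}.$$
It contains the generators of the cyclic group $\langle D\rangle$, and we call it \textbf{trivial} if it contains nothing else.

The subject began with a question of Prasad and Rapinchuk (\cite{PR}, 5.4). Finiteness over finitely generated fields is due to Chernousov, A. Rapinchuk, and I. Rapinchuk \cite{CRR}. Garibaldi and Saltman \cite{GS} describe a quaternion algebra with nontrivial genus. Meyer \cite{Me} constructs one with infinite genus, and Tikhonov \cite{Ti1} does the same in every prime degree. Krashen, Matzri, A. Rapinchuk, Rowen, and Saltman \cite{KMRRS} study inclusions between sets of subfields and their relation to exponents. Building on their work, Krashen and Lieblich (\cite{KL}, Theorem 5.2) prove that any set of Brauer classes of equal exponent can be given the same finite splitting fields over an extension which kills no Brauer class. Related towers of fields appear earlier in work of Van den Bergh and Schofield \cite{VS} and of Chipchakov \cite{Ch}.

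These constructions place a given set of algebras inside a genus, so they bound the genus from below. We compute it exactly. Let $n\ge 2$. A nonempty subset $S$ of an abelian group, generating a subgroup $H$, is \textbf{$n$-admissible} if
\begin{enumerate}
\item $nH=0$,
\item $uS=S$ for every integer $u$ prime to $n$, and
\item $S\cap pH=\emptyset$ for every prime $p$ dividing $n$.
\end{enumerate}
An \textbf{isomorphism} between two subsets of abelian groups is an isomorphism between the subgroups they generate which carries one subset onto the other.

\vspace{0.5pc}
\textbf{Theorem A.} \textit{Let $D$ be a division algebra of degree $n\ge2$ whose center $k$ has characteristic not dividing $n$. Let $S$ be a subset of an abelian group and let $s\in S$. The following are equivalent.
\begin{enumerate}
\item There is a field extension $K/k$ over which $D$ remains a division algebra, together with an isomorphism $\Gen(D_K)\cong S$ taking $D_K$ to $s$.
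\item $S$ is $n$-admissible, and the order of $s$ divides the exponent of $D$.
\end{enumerate}}
\vspace{0.5pc}

The implication (1) $\Rightarrow$ (2) holds in every characteristic. Thus, up to isomorphism, the genera of division algebras of degree $n$ are exactly the $n$-admissible sets. The converse also holds in every characteristic if we add the following condition.
\begin{itemize}
\item[(P)] If $k$ has characteristic $\ell>0$, then the orders of the elements of $S$ all have the same $\ell$-part.
\end{itemize}
For an $n$-admissible set this is automatic unless $\ell^2$ divides $n$. It cannot simply be omitted (Remark \ref{char2}).

Theorem A determines the possible sizes of the genus for each degree and exponent (Corollary \ref{sizes}). We state the quaternion case here, along with its translation to algebraic groups. Two $K$-groups are \textbf{isotoral} if they have the same $K$-isomorphism classes of maximal $K$-tori.

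\vspace{0.5pc}
\textbf{Theorem B.} \textit{Let $D$ be a quaternion division algebra over any field $k$, and let $\kappa\ge1$ be any cardinal, finite or infinite. There is an extension $K/k$ such that $D_K$ is a division algebra, $\Gen(D_K)$ has exactly $\kappa$ elements, and exactly $\kappa$ isomorphism classes of $K$-forms of $\SL_1(D_K)$ are isotoral to it.}
\vspace{0.5pc}

We know of no earlier example of a quaternion algebra whose genus is finite and nontrivial. We can also prescribe many genera at once, together with all inclusions among their sets of maximal subfields.

\vspace{0.5pc}
\textbf{Theorem C.} \textit{Let $k$ be any field, let $S\subset\Br(k)$ be a nonempty set of classes of exponent $n\ge2$ which is stable under multiplication by integers prime to $n$, and let $\preceq$ be a preorder on $S$. The following are equivalent.
\begin{enumerate}
\item There is an extension $K/k$ over which every element of $S$ has index $n$, and $\Max(\alpha_K)\subset\Max(\alpha'_K)$ if and only if $\alpha'\preceq\alpha$.
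\item For each $\alpha\in S$, the set $\{\alpha'\in S\ |\ \alpha'\preceq\alpha\}$ is the intersection of $S$ with a subgroup of $\Br(k)$.
\end{enumerate}
When these hold, $K$ can be chosen so that $\Br(k)\to\Br(K)$ is injective and every division algebra of degree $n$ over $K$ which does not come from $S$ has trivial genus.}
\vspace{0.5pc}

For example, every preorder on a set of quaternion algebras which are linearly independent in $\Br(k)$ satisfies (2).

In section 5 we treat the \textbf{splitting genus} of $D$, the set of division algebras with the same finite splitting fields as $D$. The answer involves the following condition on a set $S\subset\Br(k)$ generating a subgroup $H$.
\begin{itemize}
\item[(I)] For every prime $p$ dividing $n$, the $p$-part of $n$ divides the index of every element of $S+pH$.
\end{itemize}

\vspace{0.5pc}
\textbf{Theorem D.} \textit{Let $k$ be any field, let $n\ge2$, and let $S\subset\Br(k)$ generate the subgroup $H$. The following are equivalent.
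\begin{enumerate}
\item There is an extension $K/k$ such that $H\to\Br(K)$ is injective and the image of $S$ is the splitting genus of a division algebra of degree $n$.
\item $S$ is $n$-admissible, satisfies \textup{(I)} and \textup{(P)}, and equals $\bigcap_{p\mid n}(S+pH)$.
\end{enumerate}}
\vspace{0.5pc}

As in \cite{GS} and \cite{Me}, our fields are unions of towers of function fields, and as in \cite{VS} and \cite{Ch}, the varieties are Weil transfers of Severi--Brauer varieties. To bound the genus from above, we mark certain extensions of degree $n$ along the tower and never allow them to split anything new. Tikhonov \cite{Ti2} protects a single auxiliary extension of larger degree in a similar way. Our marked extensions have full symmetric Galois group, so each is linearly disjoint from every other extension of degree $n$. This lets us embed all of the other extensions in the algebras of $S$ without disturbing the marked ones.

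\section{Background on division algebras}

Throughout, $p$ is a prime, and we use the following notation:
\begin{itemize}
\item $m_p$ is the $p$-part of a positive integer $m$, and $x_p$ is the $p$-primary component of a Brauer class $x$.
\item For a field extension $E/F$, the image of $x\in\Br(F)$ in $\Br(E)$ is $x_E$, and the kernel of this map is $\Br(E/F)$.
\item If $M/F$ is finite and $F'/F$ is regular, then $MF'$ is the field $M\otimes_FF'$.
\end{itemize}
We use the following classical facts freely.

\begin{prop}[\cite{Al}; \cite{GSz} \S4.5]\label{classical}
Let $x\in\Br(F)$.
\begin{enumerate}
\item The exponent of $x$ divides $\ind(x)$ and has the same prime factors, and $\ind(x_p)=\ind(x)_p$.
\item If $M/F$ is finite, then $\ind(x)$ divides $[M:F]\,\ind(x_M)$. The maximal subfields of $x$ are its splitting fields of degree $\ind(x)$.
\item $\ind(jx)$ divides $\ind(x)$ for all $j\in\Z$. If $p$ divides $\ind(x)$, then $\ind(px)$ divides $\ind(x)/p$.
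\item $\ind(x_E)$ divides $\ind(x)$ for all $E/F$, with equality if $E/F$ is purely transcendental. The index over the union of a chain of fields is attained over a member of the chain.
\end{enumerate}
\end{prop}

\begin{thm}[\cite{Am}, \cite{SV}]\label{amitsur}
Let $Y$ be a Severi--Brauer variety of $\gamma\in\Br(F)$. Then
\begin{enumerate}
\item $\Br(F(Y)/F)=\langle\gamma\rangle$, and
\item $\ind(x_{F(Y)})=\gcd_{j\in\Z}\ind(x+j\gamma)$ for all $x\in\Br(F)$.
\end{enumerate}
\end{thm}

Maximal subfields may be inseparable, so we need a substitute for the degree. Let $M/F$ be finite and let $M_0$ be the separable closure of $F$ in $M$. Let $q$ be the least power of the characteristic with $M^q\subset M_0$, where $q=1$ in characteristic zero. The \textbf{reduced degree} of $M/F$ is
$$e(M/F)=q\,[M_0:F].$$
Its $p$-part is $[M:F]_p$ unless $p$ is the characteristic.

\begin{lem}\label{reduced}
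Let $M/F$ be a finite extension.
\begin{enumerate}
\item $e(M/F)$ kills $\Br(M/F)$.
\item If $E/F$ is an extension and $M\otimes_FE$ is a field, then $e(M\otimes_FE/E)=e(M/F)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $M\subset M_0^{1/q}$, and the Frobenius isomorphism $M_0^{1/q}\cong M_0$ identifies $\Br(M_0)\to\Br(M_0^{1/q})$ with multiplication by $q$. So if $M$ splits $x$, then $M_0$ splits $qx$, which gives (1). For (2), the separable closure of $E$ in $M\otimes_FE$ is $M_0\otimes_FE$, and its intersection with $M$ is $M_0$.
\end{proof}

An \textbf{$\Sn$-extension} is a separable extension of degree $n$ whose Galois closure has the symmetric group $\Sn$ as its Galois group. It remains one after a regular extension of the base field.

\begin{lem}\label{disjoint}
Let $L/F$ be an $\Sn$-extension and let $M/F$ be an extension of degree $n$ not isomorphic to $L$. Then $M\otimes_FL$ is a field.
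\end{lem}

\begin{proof}
Let $G\subset\Sn$ be the image of the absolute Galois group of $M$. Its index is at most $n$. If $M\otimes_FL$ is not a field, then $G$ stabilizes a set of $a$ letters with $0<a<n$, so $\binom na\le n$. Hence $a$ is $1$ or $n-1$. Then $G$ fixes a letter and $L$ embeds in $M$, a contradiction.
\end{proof}

\section{Construction of a field with prescribed splitting behavior}

In this section we build the tower of fields used in all four theorems. Its basic step is Proposition \ref{transfer}.

Let $M/F$ be finite and let $Y$ be a Severi--Brauer variety of $\gamma\in\Br(F)$. The Weil transfer $X=R_{M/F}(Y_M)$ is the smooth $F$-variety with $X(B)=Y(M\otimes_FB)$ for all $F$-algebras $B$ (\cite{BLR}, \S7.6). The transfer of a projective space contains an affine space as a dense open subset. Hence $X$ is geometrically integral, and it is rational over any field $E$ such that $M\otimes_FE$ splits $\gamma$. Put
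$$F(M,\gamma):=F(X).$$
For separable $M$, the next result follows from Saltman's index reduction formula \cite{Sa}, and a version of part (2) is in (\cite{KMRRS}, \S7). We give a direct proof which covers inseparable $M$ as well.

\begin{prop}\label{transfer}
Let $M/F$ be a finite extension, let $\gamma\in\Br(F)$, and let $F'=F(M,\gamma)$. Then
\begin{enumerate}
\item $F'/F$ is regular and $MF'$ splits $\gamma$,
\item if $e(M/F)\gamma=0$, then $\Br(F'/F)=0$, and
\item if $x\in\Br(F)$, and $p^b$ divides $[M:F]$ and divides $\ind(x+pj\gamma)$ for all $j\in\Z$, then $p^b$ divides $\ind(x_{F'})$.
\end{enumerate}
\end{prop}

\begin{proof}
The generic point of $X$ is a point of $Y(MF')$, which gives (1). Now fix $x\in\Br(F)$ and put $r=\ind(x_{F'})$. We will write $r$ as an integer combination of dimensions of vector spaces whose divisibility we can control.

Choose a finite Galois extension $\Omega/F$, with group $\Gamma$, which splits $x$ and $\gamma$ and contains $M_0$. Let $d=[M_0:F]$, so that $e(M/F)=dq$. Then
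$$A:=M\otimes_F\Omega=M_1\times\cdots\times M_d,$$
and $\Gamma$ permutes the factors transitively. Each $M_i$ is a purely inseparable field extension of $\Omega$ of degree $[M:M_0]$, and $e(M_i/\Omega)=q$ by Lemma \ref{reduced}.

For a cocycle $c\in Z^2(\Gamma,\Omega^\times)$, a \textit{$c$-space} is a finite dimensional $\Omega$-vector space with $g$-semilinear bijections $v_g$, $g\in\Gamma$, satisfying $v_gv_h=c(g,h)v_{gh}$. This is a module over the crossed product defined by $c$, so the dimensions of the $c$-spaces are the multiples of the index of the class of $c$. The variety $Y$ is obtained by descent from the projective space of lines in $V^\vee$, for a $c$-space $V$ with $c$ representing $\pm\gamma$. The sign does not affect the statement, so assume that $c$ represents $\gamma$. Let $a$ be a cocycle representing $x$.

Put $U=M\otimes_FV=U_1\oplus\cdots\oplus U_d$, where $U_i$ is the summand on which $A$ acts through $M_i$. Grade $R=\mathrm{Sym}_\Omega(U)$ by $\Z^d$, placing $U_i$ in the degree given by the $i$th basis vector. Let $Q$ be the graded ring obtained by inverting the nonzero homogeneous elements of $R$. Multiplication by $t\in A^\times$ on $U$ extends to an automorphism $\rho(t)$ of $R$ and of $Q$, and $1\otimes v_g$ extends to a semilinear automorphism, again written $v_g$.

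Since $\mathrm{Hom}_F(M,F)\cong M$ as an $M$-module, $\mathrm{Spec}\,R$ is the affine space $M\otimes_FV^\vee$. Sending a vector to the $A$-line it spans is a dominant rational map $\mathrm{Spec}\,R\dashrightarrow X_\Omega$. It identifies $\Omega(X)$ with a subfield of $\mathrm{Frac}(R)$ on which $\rho(t)$ acts trivially and $v_g$ acts as $g$. This subfield lies in the degree zero part of $Q$. Indeed, it is generated by the coordinates, in an $\Omega$-basis of $M_i$, of ratios $z/w=zw^{q-1}/w^q$, where $z,w\in M_i\otimes_\Omega U_i$ and $w^q\in R$.

There is an $\Omega(X)$-vector space $\mathcal E$ of dimension $r$ with semilinear bijections $u_g$ satisfying $u_gu_h=a(g,h)u_{gh}$. The graded module $\mathcal E\otimes_{\Omega(X)}Q$ carries the operators $\rho(t)=1\otimes\rho(t)$ and $w_g=u_g\otimes v_g$, and
\begin{equation}\label{relation}
w_gw_h=a(g,h)\,\rho(c(g,h))\,w_{gh}.
\end{equation}
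Let $\mathcal M$ be the $R$-submodule generated by the elements $u_g(\varepsilon)\otimes1$, where $g\in\Gamma$ and $\varepsilon$ runs through a basis of $\mathcal E$. It is finitely generated, graded, of rank $r$, and stable under all $\rho(t)$ and $w_g$. A minimal graded free resolution of $\mathcal M$ shows that
$$r=\sum_m(-1)^m\dim_\Omega\mathrm{Tor}^R_m(\mathcal M,\Omega).$$
These Tor groups are the homology of the Koszul complex $\bigwedge^\bullet U\otimes_\Omega\mathcal M$, on which $\rho(t)$ and $w_g$ act diagonally. So they are $\Z^d$-graded and carry operators satisfying \eqref{relation}. The $w_g$ permute the degrees through the action of $\Gamma$ on $\Z^d$, and the $\rho(t)$ preserve the degrees. An element $(t_1,\dots,t_d)\in(\Omega^\times)^d\subset A^\times$ acts in degree $f=(f_1,\dots,f_d)$ by $\prod t_i^{f_i}$.

Decompose the Tor groups according to the $\Gamma$-orbits in $\Z^d$. Then $r$ is an integer combination of the dimensions of nonzero pieces $N=\bigoplus_{f\in\mathcal O}N_f$, where $\mathcal O$ is an orbit. The integer $j=f_1+\cdots+f_d$ does not depend on $f\in\mathcal O$. We claim that
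\begin{enumerate}[(a)]
\item $\ind(x+j\gamma)$ divides $\dim N$,
\item $\dim N=|\mathcal O|\dim N_f$ and $|\mathcal O|\,j=d\sum_{f\in\mathcal O}f_1$, and
\item $[\Omega(M_i^{f_i}):\Omega]$ divides $\dim N_f$ for all $f\in\mathcal O$ and $1\le i\le d$.
\end{enumerate}
Here $\Omega(M_i^{f_i})$ is the field generated over $\Omega$ by the $f_i$th powers of the elements of $M_i^\times$.

By \eqref{relation}, $N$ is an $ac^j$-space, which gives (a). The $w_g$ permute the spaces $N_f$ transitively, and the vector $\sum_{f\in\mathcal O}f$ is $\Gamma$-invariant and so has equal coordinates. This gives (b). For (c), consider a composition factor of $N_f$ as a representation of the abelian group $M_i^\times$. It is a finite field extension $\Omega'/\Omega$ on which $M_i^\times$ acts through a homomorphism $\psi:M_i^\times\to\Omega'^\times$. For $y\in M_i^\times$ we have $y^q\in\Omega$, so $\psi(y)^q=y^{qf_i}$. Since $q$th roots are unique in an algebraic closure of $\Omega$, we get $\psi(y)=y^{f_i}$. Thus $\Omega'$ contains $\Omega(M_i^{f_i})$, and (c) follows.

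We now prove (2). Suppose $r=1$, and fix any prime $p$. Some piece $N$ has dimension prime to $p$. By (a), $x_p=-j\gamma_p$. By (b), $|\mathcal O|$ is prime to $p$, so $d_p$ divides $j$. If $p$ is the characteristic, then (c) gives $\Omega(M_i^{f_i})=\Omega$, so $q$ divides every $f_i$, and (b) shows that $d_pq$ divides $j$. In either case $e(M/F)_p$ divides $j$, and hence $x_p=0$. As $p$ was arbitrary, $x=0$.

For (3), it suffices to show that $p^b$ divides each $\dim N$. If $p$ divides $j$, this follows from (a). Otherwise $d_p$ divides $|\mathcal O|$ by (b), and for $f\in\mathcal O$ some $f_i$ is prime to $p$. If $p$ is the characteristic, then $\Omega(M_i^{f_i})=M_i$ for this $i$, so $[M:M_0]$ divides $\dim N_f$ by (c). If it is not, then $[M:F]_p=d_p$. In either case $[M:F]_p$ divides $\dim N$.
\end{proof}

For the rest of this section, fix a field $k$, an integer $n\ge2$, and an $n$-admissible set $S\subset\Br(k)$ which satisfies (I). Let $H=\langle S\rangle$.
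\begin{itemize}
\item A \textbf{marked field} is a pair $(F,\cL)$, where $F/k$ is a regular extension with $\Br(F/k)=0$ over which (I) still holds, and $\cL$ is a set of $\Sn$-extensions of $F$. We identify $H$ with its image in $\Br(F)$.
\item An extension $F'/F$ is \textbf{faithful} if it is regular, (I) holds over $F'$, and $\Br(EF'/E)=0$ for all $E\in\cL\cup\{F\}$. We then regard $F'$ as marked by the fields $LF'$, $L\in\cL$.
\item A finite extension $M/F$ is \textbf{free} if $n$ divides $[M:F]$, and $e(M'/E)H_E=0$ for all $E\in\cL\cup\{F\}$ and all factors $M'$ of $M\otimes_FE$. This algebra is a product of fields because $E/F$ is separable.
\end{itemize}
Purely transcendental extensions are faithful. So is the union of a well ordered tower of faithful extensions in which unions are taken at limit stages. By Lemma \ref{reduced}, a free extension remains free after a faithful extension of the base.

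\begin{lem}\label{split}
Let
\begin{enumerate}
\item $(F,\cL)$ be a marked field,
\item $M/F$ be a free extension, and
\item $W$ be a subgroup of $H$.
\end{enumerate}
Then there is a faithful extension $F'/F$ such that $MF'$ splits $W$. If $M/F$ is separable, we can arrange that $\Br(MF'/M)=W_M$.
\end{lem}

\begin{proof}
By well ordering $W$ and using transfinite induction, we reduce to the case $W=\langle\gamma\rangle$. Let $F'=F(M,\gamma)=F(X)$. Condition (I) holds over $F'$ by Proposition \ref{transfer}(3), since $S+pH$ is stable under adding $p\gamma$. For $E\in\cL\cup\{F\}$ we have $X_E=\prod R_{M'/E}(Y_{M'})$, where $M'$ runs through the factors of $M\otimes_FE$. So $EF'$ is obtained from $E$ by applying the construction of Proposition \ref{transfer} once for each $M'$. The reduced degrees do not change along the way, and hence $\Br(EF'/E)=0$ by Proposition \ref{transfer}(2).

If $M/F$ is separable, then $M\otimes_FM=M\times B$ for an \'etale $M$-algebra $B$, and $X_M=Y_M\times R_{B/M}(Y_B)$. The second factor is rational over $M(Y)$. Thus $MF'$ is purely transcendental over $M(Y)$, and Theorem \ref{amitsur}(1) gives $\Br(MF'/M)=\langle\gamma_M\rangle$.
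\end{proof}

\begin{lem}\label{mark}
Let
\begin{enumerate}
\item $(F,\cL)$ be a marked field, and
\item $W\subset\Br(F)$ be either a subgroup of $H$ or the group generated by a class of index dividing $n$.
\end{enumerate}
Then there are a faithful extension $F'/F$ and an $\Sn$-extension $L/F'$ with $\Br(L/F)=W$.
\end{lem}

\begin{proof}
Let $F_0=F(t_1,\dots,t_n)^{\Sn}$ and $L_0=F_0(t_1)$. Both are purely transcendental over $F$, and $L_0/F_0$ is an $\Sn$-extension. For $E\in\cL\cup\{F\}$, the algebra $L_0\otimes_{F_0}EF_0=L_0\otimes_FE$ is a separable field extension of $EF_0$ of degree $n$. Hence $L_0/F_0$ is free. If $W\subset H$, apply Lemma \ref{split} to $L_0/F_0$ and put $L=L_0F'$.

Suppose instead that $W=\langle\beta\rangle$, where $\beta$ is represented by a central simple algebra $C$ of degree $n$. Put $F'=F_0(L_0,\beta)$ and $L=L_0F'$. Since $n\beta=0$, the proof of Lemma \ref{split} gives everything except (I). Let $F_1$ be the function field of the affine space underlying $C$. The coefficients of the reduced characteristic polynomial of the generic element of $C$ are algebraically independent, so they define an embedding $F_0\subset F_1$. The algebra $L_0\otimes_{F_0}F_1$ is the maximal \'etale subalgebra of $C_{F_1}$ generated by the generic element, and so it splits $\beta$. The variety defining $F'$ is therefore rational over $F_1$. Hence $F'$ lies in a purely transcendental extension of $F$, and it preserves the index of every class in $\Br(F)$.
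\end{proof}

\begin{thm}\label{tower}
Let $\cW$ be any set of subgroups of $H$. Then there exists a marked field $(K,\cL)$ with the following properties.
\begin{enumerate}
\item Every free extension of $K$ splits $H$.
\item $H\cap\Br(L/K)\in\cW$ for every $L\in\cL$.
\item Let $W$ be a member of $\cW$, or a group $\langle\beta\rangle\subset\Br(K)$ such that $\ind(\beta)$ divides $n$ and $H\cap\langle\beta\rangle\in\cW$. For each $y\in\Br(K)$ there is an $L\in\cL$ which splits $W$, and which splits $y$ only if $y\in W$.
\end{enumerate}
\end{thm}

\begin{proof}
Start with $(k_0,\cL_0)=(k,\emptyset)$. We pass from $(k_i,\cL_i)$ to $(k_{i+1},\cL_{i+1})$ in two rounds, taking unions at limit stages. First, well order the isomorphism classes of free extensions of $k_i$, and apply Lemma \ref{split} to each in turn with $W=H$. Second, well order the subgroups $W\subset\Br(k_i)$ of the two kinds described in (3), with $k_i$ in place of $K$. Apply Lemma \ref{mark} to each in turn, adding the new field $L$ to the marking each time. Let $K=\bigcup_{i\ge0}k_i$, and let $\cL$ consist of the fields $LK$ with $L$ in some $\cL_i$. Then $K$ is a faithful extension of every marked field occurring in the tower.

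Let $M/K$ be free. Then $M=\widetilde MK$ for a finite extension $\widetilde M$ of some $k_i$. For $E\in\cL_i\cup\{k_i\}$, the factors of $M\otimes_KEK$ are the fields $M'K$, where $M'$ is a factor of $\widetilde M\otimes_{k_i}E$. Since $e(M'K/EK)=e(M'/E)$ and $\Br(EK/E)=0$, the extension $\widetilde M/k_i$ is free. So $\widetilde Mk_{i+1}$ splits $H$, which proves (1).

If $L$ was introduced for the subgroup $W\subset\Br(k_i)$, then faithfulness gives $\Br(LK/k_i)=W$. This proves (2). It also proves (3), because $y$ and an algebra of degree $n$ representing $\beta$ are defined over some $k_i$.
\end{proof}

\section{Construction of a division algebra with prescribed genus}

In this section we prove Theorems A, B, and C. Condition (P) enters only through the following lemma.

\begin{lem}\label{kills}
Let $S\subset\Br(K)$ be $n$-admissible and satisfy \textup{(I)} and \textup{(P)}. If a finite extension $M/K$ splits some $\alpha\in S$, then $n$ divides $[M:K]$ and $e(M/K)$ kills $\langle S\rangle$.
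\end{lem}

\begin{proof}
By (I), $n$ divides $\ind(\alpha)$, which divides $[M:K]$. So $e(M/K)$ kills the $p$-primary part of $\langle S\rangle$ when $p$ is not the characteristic. It kills $\alpha$ by Lemma \ref{reduced}, so by (P) it kills the remaining primary part too.
\end{proof}

\begin{thm}\label{main}
Let
\begin{enumerate}
\item $k$ be any field,
\item $S\subset\Br(k)$ be an $n$-admissible set satisfying \textup{(I)} and \textup{(P)}, and
\item $\preceq$ be a preorder on $S$ such that each set $\{\alpha'\in S\ |\ \alpha'\preceq\alpha\}$ is the intersection of $S$ with a subgroup.
\end{enumerate}
Then there is a regular extension $K/k$ with $\Br(K/k)=0$ such that, over $K$,
\begin{enumerate}
\item every element of $S$ has index $n$,
\item for $\alpha,\alpha'\in S$, we have $\Max(\alpha)\subset\Max(\alpha')$ if and only if $\alpha'\preceq\alpha$, and
\item if $\beta\in\Br(K)\setminus S$ has index $n$, then a class split by all separable maximal subfields of $\beta$ lies in $\langle\beta\rangle$. Hence $\beta$ has trivial genus.
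\end{enumerate}
In particular, if $\alpha'\preceq\alpha$ for all $\alpha,\alpha'\in S$, then $\Gen(\alpha_K)=S$ for every $\alpha\in S$.
\end{thm}

\begin{proof}
Let $H=\langle S\rangle$, and let $H_\alpha$ be the subgroup generated by $\{\alpha'\in S\ |\ \alpha'\preceq\alpha\}$. By hypothesis, an element $\alpha'\in S$ lies in $H_\alpha$ exactly when $\alpha'\preceq\alpha$, and then $H_{\alpha'}\subset H_\alpha$. Let $\cW$ consist of $H$, the groups $H_\alpha$, and all subgroups of $H$ disjoint from $S$. Any member of $\cW$ containing $\alpha\in S$ contains $H_\alpha$. Let $(K,\cL)$ be given by Theorem \ref{tower}.

Some $L\in\cL$ splits $H$. Together with (I), this proves (1).

Let $M$ be a maximal subfield of $\alpha\in S$. If $M$ is isomorphic to a member of $\cL$, then it splits $H_\alpha$ by Theorem \ref{tower}(2). Otherwise, Lemmas \ref{disjoint} and \ref{reduced} show that for every $L\in\cL$ the algebra $M\otimes_KL$ is a field of reduced degree $e(M/K)$ over $L$. Then $M$ is free by Lemma \ref{kills}, and so it splits all of $H$. Thus $\alpha'\preceq\alpha$ implies $\Max(\alpha)\subset\Max(\alpha')$. If $\alpha'\not\preceq\alpha$, then Theorem \ref{tower}(3) gives an extension of degree $n$ which splits $H_\alpha$ but not $\alpha'$. This proves (2).

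Let $\beta$ be as in (3). If $j\beta\in S$, then $\ind(j\beta)=n$, so $j$ is prime to $n$ by Proposition \ref{classical}(3). This would give $\beta\in S$. Hence $\langle\beta\rangle$ is disjoint from $S$, and (3) follows from Theorem \ref{tower}(3). In particular no such $\beta$ is weakly isomorphic to an element of $S$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem C]
The classes in $\Br(k)$ split by every maximal subfield of $\alpha_K$ form a subgroup, so (1) implies (2). For the converse, let $H=\langle S\rangle$ and let $p$ divide $n$. For $\alpha\in S$ and $\gamma\in H$ we have $(n/p)(\alpha+p\gamma)=(n/p)\alpha\ne0$. So $n_p$ divides the exponent of $\alpha+p\gamma$. Thus $S$ satisfies (I) and is $n$-admissible. It also satisfies (P), and Theorem \ref{main} applies.
\end{proof}

To prove Theorem A, we must place an abstract admissible set inside a Brauer group in such a way that (I) holds.

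\begin{prop}\label{embed}
Let
\begin{enumerate}
\item $D$ be a division algebra of degree $n$ over any field $k$,
\item $S$ be an $n$-admissible set generating a group $H$, and
\item $s\in S$ have order dividing the exponent of $D$.
\end{enumerate}
Then there are an extension $k_1/k$ and an embedding $H\subset\Br(k_1)$ such that $s=D_{k_1}$ and $S$ satisfies \textup{(I)}.
\end{prop}

\begin{proof}
For each $\alpha\in S$ take independent variables $x_{\alpha,1},\dots,x_{\alpha,n},t_\alpha$, and let $k''$ be the field generated over $k$ by all of them. Let $Z_\alpha=k(x_{\alpha,1},\dots,x_{\alpha,n})$, and let $E_\alpha\subset Z_\alpha$ be the fixed field of a cyclic permutation of these $n$ variables. Let $k'\subset k''$ be generated by all $E_\alpha$ and $t_\alpha$. Let $y_\alpha\in\Br(k')$ be the class of the cyclic algebra $(Z_\alpha k'/k',t_\alpha)$, and let $P$ be the group generated by the $y_\alpha$.

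The $y_\alpha$ form a basis of $P$ as a free $\Z/n\Z$-module. Indeed, suppose $\sum c_\alpha y_\alpha=0$. Fix $\alpha$ and adjoin to $k'$ all variables $x_{\alpha',i}$ with $\alpha'\ne\alpha$. This splits the other $y_{\alpha'}$. So $t_\alpha^{c_\alpha}$ is a norm from a constant extension of degree $n$ of a rational function field in $t_\alpha$, and hence $n$ divides $c_\alpha$.

The field $k''$ splits $P$ and is purely transcendental over $k$. Therefore, with $\delta=D_{k'}$,
\begin{equation}\label{special}
\ind(jD)\ \mbox{ divides }\ \ind(j\delta+y)\qquad\mbox{for all } j\in\Z,\ y\in P.
\end{equation}
In particular $\delta$ has the same order as $D$, and $\langle\delta\rangle\cap P=0$. Define a surjection $\pi:\langle\delta\rangle\oplus P\to H$ by $\pi(\delta)=s$ and $\pi(y_\alpha)=\alpha$, and let $J$ be its kernel. Well order $J$, and obtain $k_1$ from $k'$ by passing in turn to the function field of a Severi--Brauer variety of each element of $J$. By Theorem \ref{amitsur}(1), $\Br(k_1/k')=J$. This embeds $H$ in $\Br(k_1)$, with $s=D_{k_1}$.

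Let $p$ divide $n$. The set $\pi^{-1}(S+pH)$ is stable under adding elements of $J$. So by Theorem \ref{amitsur}(2), it suffices to show that each of its elements $j\delta+y$ has index divisible by $n_p$ over $k'$. Since $S\cap pH=\emptyset$, either $j$ is prime to $p$ or $y\notin pP$. In the first case \eqref{special} applies. In the second case $n_p$ divides the order of $y$, and hence the order of $j\delta+y$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $S=\Gen(D_K)$ and $H=\langle S\rangle$, in any characteristic. Multiplication by an integer prime to $n$ does not change the splitting fields of an element of $S$, so it preserves $S$. A maximal subfield of $D_K$ splits $H$, so every $\gamma\in H$ has index dividing $n$. Hence $nH=0$. If $p$ divides $n$, then $\ind(p\gamma)\ne n$ by Proposition \ref{classical}(3), so $p\gamma\notin S$. Finally, the exponent of $D_K$ divides that of $D$. Thus (1) implies (2).

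Conversely, assume (2) and (P), noting that (P) holds when the characteristic does not divide $n$. Apply Proposition \ref{embed}, and then the last assertion of Theorem \ref{main} over $k_1$. Over the resulting field $K$, the class $D_K=s$ has index $n$ and genus $S$.
\end{proof}

\begin{cor}\label{sizes}
Let $D$ be as in Theorem A, let $m$ be its exponent, and let $n_0$ be the product of the primes dividing $n$. As $K$ runs through the extensions of $k$ which preserve the index and exponent of $D$, the cardinality of $\Gen(D_K)$ takes exactly the following values, where $\varphi$ is Euler's function:
\begin{enumerate}
\item the multiples of $\varphi(n_0)$ which are at least $\varphi(m)$, and
\item all infinite cardinals.
\end{enumerate}
\end{cor}

\begin{proof}
The genus is a union of $(\Z/n\Z)^\times$-orbits. The orbit of a member of exponent $m'$ has $\varphi(m')$ elements, and $n_0$ divides $m'$. So no other values occur. Conversely, take the direct sum of $\Z/m\Z$ and $\lambda\ge0$ copies of $\Z/n_0\Z$, and let $S$ consist of all generators of all of the summands. This set is $n$-admissible and has $\varphi(m)+\lambda\varphi(n_0)$ elements. Apply Theorem A with $s$ a generator of $\Z/m\Z$.
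\end{proof}

\begin{proof}[Proof of Theorem B]
A basis $S$ of a $\Z/2\Z$-vector space of dimension $\kappa$ is $2$-admissible and satisfies (P). Construct $K$ as in the proof of Theorem A, so that $\Gen(D_K)=S$. The $K$-forms of $\SL_1(D_K)$ correspond bijectively to the quaternion algebras $C$ over $K$, by $C\mapsto\SL_1(C)$. The maximal tori of $\SL_1(C)$ are the norm one tori of the quadratic \'etale subalgebras of $C$, and such a torus determines the \'etale algebra. So $\SL_1(C)$ is isotoral to $\SL_1(D_K)$ if $C\in S$. If $C$ is split, it is not, because it contains a split maximal torus. If $C$ is a division algebra outside $S$, it is not, by Theorem \ref{main}(3).
\end{proof}

\begin{rem}\label{char2}
Theorem A fails without some hypothesis in characteristic dividing $n$. Let $k$ have characteristic $2$, and let $D$ be a division algebra which is a tensor product of two quaternion algebras. Whenever $D_K$ is a division algebra, it has a maximal subfield $K(\sqrt a,\sqrt b)$, of reduced degree $2$. By Lemma \ref{reduced}, every element of $\Gen(D_K)$ has exponent $2$. So the $4$-admissible set $\{(1,0),(0,1),(0,-1)\}\subset\Z/2\Z\oplus\Z/4\Z$ does not occur for this $D$.
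\end{rem}

\section{Finite Splitting Fields and the Index Condition}

Theorem \ref{main} turns a given subset of $\Br(k)$ into a genus provided that (I) and (P) hold. We now ask how far these conditions are necessary. For the splitting genus they always are, and this leads to Theorem D.

\begin{prop}\label{necessary}
Let $S\subset\Br(K)$ be the splitting genus of a division algebra of degree $n\ge2$, and let $H=\langle S\rangle$. Then $S$ is $n$-admissible, satisfies \textup{(I)} and \textup{(P)}, and equals $\bigcap_{p\mid n}(S+pH)$.
\end{prop}

\begin{proof}
The index is the greatest common divisor of the degrees of the finite splitting fields. Hence for $\alpha\in S$, $\gamma\in H$, and $E/K$ finite,
\begin{equation}\label{dominate}
\ind(\gamma_E)\ \mbox{ divides }\ \ind(\alpha_E).
\end{equation}
So all elements of $S$ have index $n$, and admissibility follows as in the proof of Theorem A.

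Let $x=\alpha+p\gamma$. We claim that $\ind(x_E)_p=\ind(\alpha_E)_p$ for every finite $E/K$. Choose $E'/E$ of degree $\ind(x_E)$ which splits $x$, so that $\alpha_{E'}=-p\gamma_{E'}$. By \eqref{dominate}, $\ind(\gamma_{E'})$ divides $\ind(p\gamma_{E'})$. By Proposition \ref{classical}(3), $\ind(\gamma_{E'})$ is then prime to $p$, and so is $\ind(\alpha_{E'})$. Hence $\ind(\alpha_E)_p$ divides $[E':E]=\ind(x_E)$. The reverse divisibility is \eqref{dominate}, and the claim follows.

Taking $E=K$ gives (I). If $x\in S+pH$ for every $p$ dividing $n$, then the claim and \eqref{dominate} give $\ind(x_E)=\ind(\alpha_E)$ for all $\alpha\in S$ and all finite $E/K$. So $x\in S$.

Finally, let $K$ have characteristic $\ell>0$, let $\alpha\in S$, and let $q$ be the order of $\alpha_\ell$. Then $K^{1/q}$ splits $\alpha_\ell$, and so does a finite subextension $E$. By \eqref{dominate}, $E$ splits $\gamma_\ell$ for all $\gamma\in H$. Hence $q\gamma_\ell=0$ by Lemma \ref{reduced}. As $\alpha$ was arbitrary, (P) holds.
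\end{proof}

\begin{proof}[Proof of Theorem D]
If (I) holds over $K$, then it holds over $k$. So (1) implies (2) by Proposition \ref{necessary}.

Assume (2). Let $\cW$ consist of $H$ and of the subgroups of $H$ which are disjoint from $S$ and contain $pH$ for some $p$ dividing $n$. Let $(K,\cL)$ be given by Theorem \ref{tower}. Some $L\in\cL$ splits $H$, so the elements of $S$ have index $n$ over $K$.

Suppose a finite extension $M/K$ splits $\alpha\in S$. We show that $M$ is free. By Lemma \ref{kills}, we need only check that $e(M'/L)H_L=0$ for each $L\in\cL$ and each factor $M'$ of $M\otimes_KL$. By the choice of $\cW$, either $H_L=0$, or $pH_L=0$ for some $p$ and $\alpha_L\ne0$. In the second case $M'$ splits the class $\alpha_L$ of order $p$, so $p$ divides $e(M'/L)$ by Lemma \ref{reduced}. Thus $M$ is free and splits $H$. It follows that all elements of $S$ have the same finite splitting fields.

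The splitting genus is contained in the genus, so it remains to show that $\Gen(\alpha)\subset S$. Let $\beta\in\Gen(\alpha)$. Theorem \ref{tower}(3) with $W=H$ shows that $\beta\in H$. Suppose $\beta\notin S$, and choose $p$ dividing $n$ with $\beta\notin S+pH$. Then $W=\langle\beta\rangle+pH$ is disjoint from $S$. Indeed, if $j\beta\in S+pH$, then $j$ is prime to $p$ by admissibility. Multiplying by an integer which is prime to $n$ and inverse to $j$ modulo $p$ would then give $\beta\in S+pH$. So $W\in\cW$, and some $L\in\cL$ splits $\beta$ but not $\alpha$. This contradicts $\beta\in\Gen(\alpha)$.
\end{proof}

For the genus itself, we can prove that (I) is necessary when the degree is cube free.

\begin{prop}\label{cubefree}
If $n$ is not divisible by the cube of a prime, then the genus of any division algebra of degree $n$ satisfies \textup{(I)}.
\end{prop}

\begin{proof}
Let $S\subset\Br(K)$ be the genus, let $\alpha\in S$ and $\gamma\in\langle S\rangle$, and let $p$ divide $n$. Every maximal subfield $M$ of $\alpha_p$ splits $\gamma_p$. Indeed, the tensor product of $M$ with a maximal subfield of $\alpha-\alpha_p$ is a maximal subfield of $\alpha$, so it splits $\gamma$, and its degree over $M$ is prime to $p$.

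Suppose $\alpha_p+p\gamma_p$ has index $m<n_p$, and let $E$ be a splitting field of it of degree $m$. Over $E$ we have $\alpha_p=-p\gamma_p$, and the index of this class is at least $n_p/m$ and at most $n_p/p$. Since $n_p\le p^2$, this forces $m=p$, $n_p=p^2$, and $\ind((\alpha_p)_E)=p$. An extension of $E$ of degree $p$ which splits $\alpha_p$ is then a maximal subfield of $\alpha_p$, so it splits $\gamma_p$. Hence $E$ splits $p\gamma_p$, and therefore $\alpha_p$. This is a contradiction.
\end{proof}

\begin{cor}\label{relative}
Let $n\ge2$ be cube free and not divisible by the characteristic of $k$, and let $S\subset\Br(k)$. The following are equivalent.
\begin{enumerate}
\item There is an extension $K/k$ such that $\langle S\rangle\to\Br(K)$ is injective and the image of $S$ is the genus of a division algebra of degree $n$.
\item $S$ is $n$-admissible and satisfies \textup{(I)}.
\end{enumerate}
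\end{cor}

\begin{proof}
Theorem A and Proposition \ref{cubefree} show that (1) implies (2). Theorem \ref{main} gives the converse.
\end{proof}

Two questions remain. We do not know whether (I) is necessary in Corollary \ref{relative} when $n$ is divisible by a cube. This does not affect Theorem A, where we are free to choose the embedding of $S$ in a Brauer group. We also do not know whether an $n$-admissible set violating (P) can be a genus in characteristic $\ell$ when $\ell^2$ divides $n$.

\end{document}
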